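# Chaos and Complexity Beyond the Inverted Oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** The circuit complexity of a state evolved forward with $H$ and backward with $H+\epsilon V$ has been proposed as a diagnostic of quantum chaos, on the evidence of the inverted oscillator. We prove that the diagnostic works for smooth nonlinear systems with bounded motion and any finite number of degrees of freedom. In the semiclassical regime, for generic $V$ and typical coherent states, the complexity picks up at the time $\log(1/\epsilon)/2\lambda_1$, where $\lambda_1$ is the largest Lyapunov exponent. Its leading mode then grows with slope $2\lambda_1$, and every exponent above $\lambda_1/2$ contributes a further ramp. Non-Gaussian potential pulses cannot remove the leading ramp. The phase-space average has a ramp if and only if the Kolmogorov–Sinai entropy is positive.

## 1 Introduction

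A useful probe of quantum chaos should recover the Lyapunov exponents of a chaotic classical limit, and should give no signal for a regular one. Ali, Bhattacharyya, Haque, Kim, Moynihan and Murugan [1] proposed the complexity of an *echo state*, obtained by a forward evolution and a slightly perturbed backward evolution. For the inverted oscillator they found a quiet period followed by a linear ramp. By numerical fitting, they identified the onset with the scrambling time and the slope with twice the Lyapunov exponent. The inverted oscillator is unstable but not chaotic, and they left realistic systems as an open problem.

The oscillator has since been treated analytically [2], including multiple time folds [3], and related to other diagnostics [4]. For the nonlinear Pullen–Edmonds model, approximate upper bounds on the complexity of the evolution operator were studied in [5]. Lyapunov exponents have been connected to the response of complexity to infinitesimal perturbations [6], to an overlap-based complexity [7], and to entanglement growth [8]. In particular, Yan and Chemissany [6] recover the classical spectrum from linear response with displacement gates. Classical echoes were studied in [9], where Veble and Prosen found a cascade of Lyapunov rates in the fidelity of Anosov systems. To our knowledge, the delayed ramp of [1] has not been established for any nonlinear chaotic system.

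Here we establish it without assuming uniform hyperbolicity or ergodicity. For driven systems with one degree of freedom, and autonomous systems with two, the result is

$$
\mathcal C(t)=(2\lambda_1t-L)_++o(L),\qquad L=\log(1/\epsilon),\qquad (x)_+=\max(x,0). \tag{1}
$$

This formula goes beyond linear response, since it remains valid after the forward and backward trajectories have separated completely.

Section 2 specifies the systems, and Section 3 reduces the complexity to a classical stability matrix. Section 4 states and proves the main theorem. Section 5 compares it with the out-of-time-order correlator (OTOC), Section 6 treats quadratic systems and lattice fields, and Section 7 discusses what remains open.

## 2 The Model

Let $z=(x,p)\in\mathbb R^{2d}$ evolve by $\dot z=J\nabla H$, where $J$ is the standard symplectic matrix. We take $H$ smooth in $z$ with bounded derivatives of every order $\ge2$, and set $a=\sup\|\nabla^2H\|$. The perturbation $V$ is smooth and bounded, with all derivatives bounded. We consider two classes of systems.

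**(A) Autonomous systems.** Both $H$ and $V$ are time independent. The set $K=\{H\le E\}$ has positive volume, $K'=\{H\le E+1\}$ is compact, and the critical points of $H$ have zero volume. Confining polynomial potentials are included, after a modification far outside $K'$.

**(B) Driven systems.** Both $H$ and $V$ are lattice periodic in $z$, and piecewise smooth with period one in time. Part of each period may instead be a stage in which $V=0$ and a quadratic $H$ generates an automorphism of the torus. Here $K=K'$ is the torus and $t$ is an integer. This class contains the standard map, the Harper map and perturbed cat maps.

In both cases we use Weyl quantization on $L^2(\mathbb R^d)$. Let $U_\epsilon(t)$ be the propagator of $H+\epsilon V$. The reference state is the coherent state $|z\rangle$, and the target is

$$
|\psi_2\rangle=U_\epsilon(t)^\dagger\,U_0(t)\,|z\rangle . \tag{2}
$$

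Classically, $z$ is carried to a turning point $w$ at time $t$. Let $y_\epsilon(\tau)$ be the point reached from $w$ by running $H+\epsilon V$ backward for a time $\tau$. Its stability matrix $P_\epsilon(\tau)=\partial y_\epsilon(\tau)/\partial w$ obeys

$$
\dot P_\epsilon=A_\epsilon P_\epsilon,\qquad A_\epsilon=-J\,\nabla^2(H+\epsilon V)(y_\epsilon).
$$

The stability matrix of the whole echo is

$$
D(t)=P_\epsilon(t)\,P_0(t)^{-1}. \tag{3}
$$

We draw $z$ uniformly from $K$. By Liouville's theorem, $w$ is also uniform in $K$. The two points have the same Lyapunov exponents $\pm\lambda_k$, ordered as $\lambda_1\ge\dots\ge\lambda_d\ge0$. These may vary from orbit to orbit. We write $\sigma_k=\lambda_1+\dots+\lambda_k$ and $\lambda_{d+1}=0$.

## 3 Complexity from the Stability Matrix

### 3.1 Gates and Costs

A symplectic matrix $S$ has singular values $e^{\pm r_k(S)}$, with $r_1\ge\dots\ge r_d\ge0$. We assign the corresponding Gaussian gate the cost $\|r(S)\|_q$, where $1\le q\le\infty$. Displacements are free, as in the covariance matrix method.

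The partial sums $r_1+\dots+r_k=\log\|\wedge^kS\|$ are subadditive under products. By weak majorization, so is the cost. The Gaussian state with covariance $\frac\hbar2SS^T$ therefore has complexity $\|r(S)\|_q$. For $q=2$ this is the Nielsen geodesic distance [10] used in [1].

The state (2) is generally not Gaussian, so we fix a tolerance $0<\delta<1/2$. Let $\mathcal C_q$ be the infimum of the costs of Gaussian circuits taking $|z\rangle$ to within norm distance $\delta$ of $|\psi_2\rangle$, up to a phase.

We define $\tilde{\mathcal C}_q$ in the same way, but also allow the non-Gaussian pulses $e^{-if(\hat x)/\hbar}$, for any smooth $f$ with bounded Hessian. A pulse costs $\frac12\sup_x\|\nabla^2f\|_q$, in the Schatten $q$-norm. For infinitesimal quadratic $f$ this agrees with the Gaussian cost.

### 3.2 Circuit Complexity of the Echo State

From now on $r_k=r_k(D(t))$.

**Lemma 1.** *Let $\epsilon\to0$ with $t/L\to s\in(0,\infty)$ and $\hbar\le\epsilon^b$, where $b>12as$. Then, uniformly in $z$,*

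$$
\mathcal C_q=\|r\|_q+O(1),\qquad r_1-O(1)\le\tilde{\mathcal C}_q\le\mathcal C_q. \tag{4}
$$

*Proof.* We first recall the standard wave-packet estimate [11]. Replace the Hamiltonian by its second-order Taylor polynomial along the classical echo path. The resulting state $\psi_G$ is Gaussian at every stage, with a symplectic matrix $S$ satisfying $\|S\|\le e^{2(a+O(\epsilon))t}$. At the end of the path, $S=D(t)$.

Let $\sqrt\hbar\,\zeta$ be the displacement from the path. The Taylor remainder is $\hbar^{3/2}$ times a cubic in $\zeta$, whose coefficients are uniformly bounded together with their derivatives. By the Moyal product formula and the Calderón–Vaillancourt theorem, its quantization is $\hbar^{3/2}\sum_{|\beta|\le3}B_\beta\hat\zeta^\beta$ with uniformly bounded operators $B_\beta$. Applied to $\psi_G$, it gives a vector of norm $O(\hbar^{3/2}\|S\|^3)$. Duhamel's formula then yields

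$$
\|\psi_2-\psi_G\|\le C\sqrt\hbar\;t\,e^{6(a+O(\epsilon))t}\longrightarrow0 .
$$

Hence $\tilde{\mathcal C}_q\le\mathcal C_q\le\|r\|_q$ for small $\epsilon$. Moreover, the output of any admissible circuit lies within distance $1/2$ of $\psi_G$.

Suppose that this output is Gaussian, with matrix $S'$. Its overlap with $\psi_G$ is at least $7/8$, and at most $\prod_k[\cosh r_k(S'^{-1}D)]^{-1/2}$. Thus $r(S'^{-1}D)=O(1)$, and subadditivity gives $\|r(S')\|_q\ge\|r\|_q-O(1)$.

For circuits with pulses, consider the total variance $\Sigma=\operatorname{Var}\hat x+\operatorname{Var}\hat p$, summed over components. A Gaussian gate multiplies $\Sigma$ by at most $e^{2r_1(S)}$. During a pulse, $\hat p(u)=\hat p-u\nabla f(\hat x)$ for $0\le u\le1$. With $\kappa=\sup\|\nabla^2f\|_\infty$ we have $\operatorname{Var}\nabla f(\hat x)\le\kappa^2\operatorname{Var}\hat x$, so

$$
\Big|\frac{d\Sigma}{du}\Big|\le2\kappa\sqrt{\operatorname{Var}\hat p(u)\,\operatorname{Var}\hat x}\le\kappa\Sigma .
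$$

A circuit of cost $c$ therefore ends with $\Sigma\le d\hbar\,e^{2c}$.

In $\psi_G$, one quadrature is normally distributed with variance $v=\hbar e^{2r_1}/2$. Every interval of length $\sqrt v$ has probability below $0.4$ in $\psi_G$, and hence below $0.9$ in the circuit output. The output variance is then at least $v/40$, which gives $c\ge r_1-\frac12\log(80d)$. ∎

## 4 Quantifying Chaos in Nonlinear Systems

Call mode $k$ *strong* if $2\lambda_k>\lambda_1$, and *weak* otherwise. On a chaotic orbit the first mode is always strong.

Some condition on $V$ is necessary, since a constant $V$ gives no ramp. In Section 4.1 we define *nondegenerate* perturbations. We show there that any perturbation becomes nondegenerate, with probability one, after an arbitrarily small smooth random change.

**Theorem.** *Let $V$ be nondegenerate and let $z$ be uniform in $K$. Let $\epsilon\to0$ with $t/L\to s\in(0,\infty)$. The following hold, with $o(L)$ understood in probability.*

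1. *For every strong mode, and for every mode if $\lambda_1s<1$,*
$$
r_k=(2\lambda_kt-L)_++o(L). \tag{5}
$$
2. *If $\lambda_1s\ge1$, then*
$$
\sum_{k\ \rm weak}r_k\le2\Big(t-\frac L{\lambda_1}\Big)\sum_{k\ \rm weak}\lambda_k+o(L). \tag{6}
$$
3. *If also $\hbar\le\epsilon^b$ with $b>12as$, then $\mathcal C_\infty$ and $\tilde{\mathcal C}_\infty$ obey (1) in every dimension. When $\lambda_2=0$, so do $\mathcal C_q$ and $\tilde{\mathcal C}_q$ for every $q$. When $\lambda_1s<1$, or when every positive exponent is strong,*
$$
\mathcal C_2=\Big[\sum_k(2\lambda_kt-L)_+^2\Big]^{1/2}+o(L). \tag{7}
$$

Part 3 follows from parts 1 and 2 and Lemma 1. The rest of this section proves parts 1 and 2.

### 4.1 Generic Perturbations

By Oseledets' theorem [12], the tangent space at almost every $w\in K'$ splits into subspaces with definite exponents. Two of these subspaces are symplectically orthogonal unless their exponents sum to zero. We can therefore choose, measurably in $w$, a symplectic basis $B=(e_1,\dots,e_d,e_{-1},\dots,e_{-d})$ with

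$$
|P_0(\tau)e_{\pm i}|=e^{\mp\lambda_i\tau+o(\tau)} .
$$

Put $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_d,-\lambda_1,\dots,-\lambda_d)$ and $F(\tau)=P_0(\tau)Be^{\tau\Lambda}$. This matrix is symplectic, so it has the same norm as its inverse. Thus

$$
P_0(\tau)=F(\tau)\,e^{-\tau\Lambda}B^{-1},\qquad\|F(\tau)^{\pm1}\|=e^{o(\tau)}. \tag{8}
$$

The first-order changes of the backward orbit and of the Hessian along it are $\epsilon u_V$ and $\epsilon h_V$, where

$$
\dot u_V=A_0u_V-J\nabla V(y_0),\quad u_V(0)=0,\qquad h_V=\nabla^2V(y_0)+\nabla^3H(y_0)[u_V].
$$

By (8), $|u_V(\tau)|\le\|\nabla V\|_\infty\,e^{\lambda_1\tau+o(\tau)}$. On the span $\mathcal E$ of the strong vectors $e_k$, define

$$
c_V(e,e')=\int_0^\infty h_V(\tau)\big[P_0(\tau)e,\,P_0(\tau)e'\big]\,d\tau . \tag{9}
$$

The integral converges because $2\lambda_k>\lambda_1$. It is linear in $V$ and continuous in the $C^2$ norm.

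Call $k$ a *gap index* if $\lambda_k>\lambda_{k+1}$. We say that $V$ is **nondegenerate** if, for almost every $w\in K$ and every strong gap index $k$,

$$
\gamma_k:=\det\big[c_V(e_i,e_j)\big]_{i,j\le k}\ne0 .
$$

**Lemma 2.** *Let $V_1,V_2,\dots$ be dense among the admissible perturbations, in the $C^2$ norm over $K'$. Let $g_n$ be independent and uniform on intervals about zero, short enough that $\sum g_nV_n$ converges with all derivatives. For every admissible $V_0$, the perturbation $V_0+\sum_{n\ge1}g_nV_n$ is almost surely nondegenerate.*

*Proof.* Fix $w$. We first construct a $V$ for which $c_V$ is positive definite on $\mathcal E$. Take a short arc of the backward orbit, with coordinate $\alpha$ along it and coordinates $\xi$ transverse to it. In case (B), $\alpha$ is time, restricted to a stage in which perturbations are allowed, and $\xi$ is the phase-space displacement from the orbit. Set

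$$
V^\rho=\chi(\alpha)\,\rho^2f(\xi/\rho),
$$

extended periodically in case (B). Here $\chi\ge0$ is a bump function, and $f$ is compactly supported and equals $|\xi|^2/2$ near zero.

As $\rho\to0$, the gradient of $V^\rho$ tends uniformly to zero. Its Hessian stays bounded, and tends to $\chi\,d\xi^Td\xi$ on the arc and to zero elsewhere. By dominated convergence,

$$
c_{V^\rho}(e,e)\longrightarrow\int_{\text{visits to the arc}}\chi\;|d\xi(P_0(\tau)e)|^2\,d\tau .
$$

In case (B) this is positive for $e\ne0$. In case (A) the kernel of $d\xi$ is the direction of the flow. The flow vector remains bounded in both time directions, so it has exponent zero and does not belong to $P_0(\tau)\mathcal E$. The limit is again positive definite.

By density, some $c_{V_n}$ is positive definite. With the other coefficients fixed, $\gamma_k$ is then a polynomial in $g_n$ with nonzero leading coefficient. It vanishes with probability zero. Fubini's theorem in $(w,g)$ completes the proof. ∎

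### 4.2 Before the Trajectories Separate

Write $R_k=r_1+\dots+r_k=\log\|\wedge^kD\|$.

**Lemma 3.** *Fix $w$ satisfying (8), with $\gamma_k\ne0$ at every strong gap index. If $t/L\to s$ and $\lambda_1s<1$, then (5) holds for all $k$. If $k$ is a gap index with $2\lambda_ks>1$, then also*

$$
\log\big|\wedge^kP_\epsilon(t)\,(e_1\wedge\dots\wedge e_k)\big|=\sigma_kt-kL+o(L). \tag{10}
$$

*Proof.* We write $X\lesssim Y$ when $|X|\le e^{o(L)}Y$ uniformly for $0\le\tau\le t$. The parameter $\nu=\epsilon e^{\lambda_1t}$ vanishes like a positive power of $\epsilon$, so $e^{o(L)}\nu\to0$.

*The orbit.* The deviation $u=y_\epsilon-y_0$ satisfies

$$
\dot u=A_0u-\epsilon J\nabla V(y_0)+O(|u|^2+\epsilon|u|).
$$

By (8), the propagator of $A_0$ from $\tau'$ to $\tau\ge\tau'$ is $\lesssim e^{\lambda_1(\tau-\tau')}$. Choose $M=e^{o(L)}\ge1$ with $|u_V|\le Me^{\lambda_1\tau}$. As long as $|u|\le2M\epsilon e^{\lambda_1\tau}$, Duhamel's formula gives

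$$
u-\epsilon u_V\lesssim\epsilon^2e^{2\lambda_1\tau}\le\nu\,\epsilon e^{\lambda_1\tau}.
$$

For small $\epsilon$ this improves the assumed bound on $u$, so by continuity it holds on all of $[0,t]$. It follows that

$$
A_\epsilon-A_0\lesssim\epsilon e^{\lambda_1\tau},\qquad A_\epsilon-A_0+\epsilon Jh_V\lesssim\epsilon^2e^{2\lambda_1\tau}. \tag{11}
$$

Now write $P_\epsilon=FQB^{-1}$. Then $Q(0)=1$ and

$$
\dot Q=(-\Lambda+\Delta)Q,\qquad\Delta=F^{-1}(A_\epsilon-A_0)F,\qquad D=F\,Qe^{t\Lambda}F^{-1}.
$$

By (8), $R_k=\log\|\wedge^k(Qe^{t\Lambda})\|+o(L)$.

*Upper bound.* Expand $\wedge^kQ$ in a Dyson series in $\Delta$. Its basis states are $k$-element index sets $I$, with weights $\ell(I)=\sum_{i\in I}\Lambda_{ii}$. Each insertion of $\Delta$ changes at most one index. A history $I(\tau)$ enters $\wedge^k(Qe^{t\Lambda})$ with the factor

$$
\exp\int_0^t\big[\ell(I(0))-\ell(I(\tau))\big]\,d\tau .
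$$

After $j$ insertions the integrand is at most $2\sigma_{\min(j,k)}$. For insertions at $\tau_1<\dots<\tau_n$, this factor is therefore at most $\prod_{j\le\min(n,k)}e^{2\lambda_j(t-\tau_j)}$.

There are at most $C^n$ sequences of index sets, with $C$ depending only on $d$. Dropping the time ordering and using (11), we bound the $n$-th term by $b_1\cdots b_n$, where

$$
b_j\lesssim\max(\epsilon e^{2\lambda_jt},\nu)\quad(j\le k),\qquad b_{k+1}=b_{k+2}=\dots\lesssim\nu. \tag{12}
$$

Summing the series gives

$$
R_k\le\sum_{j\le k}(2\lambda_jt-L)_++o(L). \tag{13}
$$

*Lower bound.* Let $k$ be a gap index with $2\lambda_ks>1$. It is strong because $\lambda_1s<1$. Consider the minor of $Qe^{t\Lambda}$ with columns $\{1,\dots,k\}$ and rows $\{-1,\dots,-k\}$. These sets are disjoint, so the terms with $n<k$ vanish. By (12), the terms with $n>k$ sum to $\lesssim\nu\,\epsilon^ke^{2\sigma_kt}$.

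For $n=k$, every insertion must replace a column index by a row index. Only the corresponding block $N(\tau)$ of $e^{\tau\Lambda}\Delta e^{-\tau\Lambda}$ contributes. Viewed as a $2d\times2d$ matrix, it satisfies $N(\tau)N(\tau')=0$, so its time-ordered exponential is $1+\int N$. The $n=k$ term is therefore $e^{2\sigma_kt}$ times the determinant of the $k\times k$ block $\int_0^tN\,d\tau$.

Since $B$ and $P_0$ are symplectic,

$$
N_{-i,j}=(P_0e_i)^TJ\,(A_\epsilon-A_0)\,P_0e_j .
$$

By (11), this equals $\epsilon h_V[P_0e_i,P_0e_j]$ up to an error $\lesssim\epsilon^2e^{2(\lambda_1-\lambda_k)\tau}\le\epsilon\nu$. Its integral is $\epsilon\,(c_V(e_i,e_j)+o(1))$. The minor is thus

$$
\epsilon^ke^{2\sigma_kt}\,(\gamma_k+o(1)).
$$

This saturates (13). The minor is an entry of the column $\{1,\dots,k\}$ of $\wedge^k(Qe^{t\Lambda})$, so that column has norm $\epsilon^ke^{2\sigma_kt+o(L)}$. This gives (10).

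Finally, $R_k$ is concave and nondecreasing in $k$, with $R_0=0$. The right side of (13) is linear between consecutive gap indices, and constant once $2\lambda_ks\le1$. Equality therefore holds for every $k$, and taking differences gives (5). ∎

### 4.3 After the Trajectories Separate

For $\lambda_1s\ge1$, the perturbed orbit need not remain near the unperturbed one, and the series above is no longer controlled. We instead cover the perturbed orbit by overlapping blocks, each close to a different unperturbed orbit. This is in the spirit of the avalanche principle of Goldstein and Schlag [13].

Fix small $\theta,\eta>0$. Put $m=\lfloor\theta L\rfloor$ and $w_j=y_\epsilon(jm)$ for $0\le j\le n$, where $n=\lceil s/\theta\rceil+1$ is independent of $\epsilon$.

*All blocks are typical.* Call a point of $K'$ good if its frame (8) obeys $\|F(\tau)^{\pm1}\|\le e^{\eta m}$ for $0\le\tau\le2m$. The volume of the remaining points tends to zero as $m\to\infty$.

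The perturbed flow preserves volume and, for small $\epsilon$, maps $K$ into $K'$. In case (A) the latter follows from conservation of $H+\epsilon V$. Each $w_j$ thus has probability density at most $1/\operatorname{vol}K$ on $K'$. All the $w_j$ are therefore good with probability tending to one.

For trajectories started at $w_j$, Grönwall's inequality gives $\|P_\epsilon P_0^{-1}-1\|\le\epsilon e^{Cm}$ on $[0,2m]$, where $C$ depends only on $H$ and $V$. Taking $\theta<1/C$, we obtain

$$
P_\epsilon(\tau;w_j)=\tilde F_j(\tau)\,e^{-\tau\Lambda(w_j)}\,\tilde F_j(0)^{-1},\qquad\|\tilde F_j^{\pm1}\|\le2e^{\eta m},\qquad0\le\tau\le2m. \tag{14}
$$

This has two consequences.

**(i)** On a subinterval of block $j$ of length $T$, the logarithm of the norm of the propagator on $k$-vectors is $T\sigma_k(w_j)+O(\eta m)$. Consecutive blocks share an interval of length $m$. Hence $\sigma_k(w_j)=\sigma_k(w)+O(n\eta)$ for every $j$.

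**(ii)** For any nonzero $k$-vector $v$, the function $\log|\wedge^k(e^{-\tau\Lambda})v|$ is convex in $\tau$. It follows that $\phi(\tau)=\log|\wedge^kP_\epsilon(\tau;w)v|$ satisfies

$$
\phi((j+2)m)-\phi((j+1)m)\ge\phi((j+1)m)-\phi(jm)-O(\eta m).
$$

Let $j_0$ be the largest integer with $j_0\theta<1/\lambda_1$, and put $t_0=j_0m$. Lemma 3 applies at $t_0$, and $t_0=L/\lambda_1+O(\theta L)$. Below, $\mathcal R$ denotes an error of size $o(L)+O(\theta L)+O(n^2\eta\theta L)$.

*Upper bound.* We factor

$$
D(t)=\big[P_\epsilon(t)P_\epsilon(t_0)^{-1}\big]\;D(t_0)\;\big[P_0(t)P_0(t_0)^{-1}\big]^{-1}.
$$

Apply (i) to the first factor, (13) to the second, and (8) to the third. This gives

$$
R_k\le\sum_{i\le k}(2\lambda_it_0-L)_++2\sigma_k(t-t_0)+\mathcal R
=\sum_{i\le k}2\lambda_i\Big(t-\frac L{\max(2\lambda_i,\lambda_1)}\Big)+\mathcal R. \tag{15}
$$

*Lower bound.* Let $k$ be a strong gap index, and suppose that $2\theta<1/\lambda_1-1/(2\lambda_k)$. The measure of the points $w$ excluded by this condition tends to zero with $\theta$.

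Take $v=e_1\wedge\dots\wedge e_k$. Equation (10) holds at both $t_0-m$ and $t_0$, so $\phi$ increases by $\sigma_km+o(L)$ between them. By (ii), every later increment is at least this large, up to $O(n\eta m)$. The final incomplete block changes $\phi$ by $O(m)$. Therefore

$$
\phi(t)\ge\sigma_kt-kL-\mathcal R .
$$

The map $\wedge^kD$ takes $\wedge^kP_0(t)v$, whose norm is $e^{-\sigma_kt+o(L)}$, to $\wedge^kP_\epsilon(t)v$. Hence

$$
R_k\ge2\sigma_kt-kL-\mathcal R. \tag{16}
$$

Now let $\epsilon\to0$, then $\eta\to0$, and then $\theta\to0$. The bounds (15) and (16) agree at strong gap indices. By concavity in $k$, (15) is then saturated at every strong index, which proves (5). Subtracting the strong modes from (15) with $k=d$ proves (6). This completes the proof of the theorem. ∎

## 5 Scrambling Time, Entropy and the OTOC

Since $r_1\le\|r\|_q\le d\,r_1$, the pick-up time is the same for every cost $q$ and for both gate sets. To leading order it is

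$$
t_s=\frac1{2\lambda_1}\log\frac1\epsilon .
$$

This agrees with the analytic oscillator result [2,3]. It also accounts for the observation in [1] that the perturbation strength shifts the onset without changing the slope. An OTOC growing as $\hbar^2e^{2\lambda_1t}$ has a scrambling time of the same form, with $\hbar^2$ in place of $\epsilon$.

The two diagnostics behave differently under averaging. Semiclassically, the squared commutator averages $\hbar^2|\partial x(t)/\partial x(0)|^2$ over phase space. Rare orbits can dominate this average, so its growth rate can exceed twice the Lyapunov exponent. A single saddle can even make it grow exponentially in an integrable system [14]. Logarithmic OTOCs were introduced to remove such false positives [15]. The echo complexity needs no such modification.

**Corollary.** *Under the hypotheses of part 3 of the theorem, the average over $z\in K$ satisfies*

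$$
\frac{\langle\mathcal C_\infty\rangle}L\longrightarrow g(s)=\big\langle(2\lambda_1s-1)_+\big\rangle . \tag{17}
$$

*The function $g$ vanishes identically if and only if the Kolmogorov–Sinai entropy $h_{\rm KS}$ of the normalized volume on $K$ is zero. It determines the distribution of $\lambda_1$ over $K$. For $d=1$, and for autonomous systems with $d=2$, equation (17) holds for every $\mathcal C_q$, and the slope of $g$ tends to $2h_{\rm KS}$.*

*Proof.* The ratio $\mathcal C_q/L$ is uniformly bounded, by Lemma 1 and $\|D\|\le e^{2(a+O(\epsilon))t}$. Convergence in probability therefore implies (17). Pesin's formula [12] states that $h_{\rm KS}=\langle\sigma_d\rangle$, which vanishes exactly when $\lambda_1=0$ almost everywhere.

The left derivative of $g$ is $2\langle\lambda_1\mathbf 1_{\{\lambda_1>1/(2s)\}}\rangle$. This determines the law of $\lambda_1$, and tends to $2\langle\lambda_1\rangle$ as $s\to\infty$. In an autonomous system the flow direction has exponent zero, so $\lambda_d=0$. In both low-dimensional cases, then, $\lambda_2=0$ and $h_{\rm KS}=\langle\lambda_1\rangle$. ∎

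For example, a one-dimensional double well has $g\equiv0$, although it contains an inverted oscillator at its barrier. A weakly perturbed cat map is Anosov, so it has a ramp.

## 6 Quadratic Systems and Lattice Fields

The distinction between strong and weak modes arises from the variation of the Hessian between nearby orbits. For quadratic systems it disappears.

**Proposition.** *Let $H$ and $V$ be quadratic forms, constant or periodic in time. Suppose that $\gamma_k\ne0$ at every gap index, as holds if $\nabla^2V$ is positive definite. Then (5) holds for every mode and every $s$, and $\mathcal C_q=\|r\|_q+O(1)$ for every $\hbar$.*

*Proof.* The echo state is exactly Gaussian, so Lemma 1 needs no condition on $\hbar$. Floquet theory supplies the frame (8). Now $h_V=\nabla^2V$ is bounded and $A_\epsilon-A_0=-\epsilon Jh_V$ exactly. Thus (9) converges for all unstable modes, and $\Delta\lesssim\epsilon$. The Dyson argument of Lemma 3 applies with $\nu=\epsilon$, which is small for every $s$. ∎

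The complexity therefore resolves the entire positive Lyapunov spectrum. The final slope of $\mathcal C_1$ is $2\sum_k\lambda_k$, twice the Kolmogorov–Sinai rate that bounds entanglement growth in [8].

As an application, consider the lattice field theory of [1] with a fixed number of sites $N$. After a rescaling of time, its unstable sector is

$$
H=\frac12\sum_k(p_k^2+\Omega_k^2x_k^2),\qquad\Omega_k^2=\hat m^2+4(\Omega^2-\hat\lambda)\sin^2\frac{\pi k}N .
$$

A rescaling of each mode turns the reference ground state into a standard coherent state. The shift $\hat\lambda\to\hat\lambda+\epsilon$ corresponds to $V=-2\sum_k\sin^2(\pi k/N)\,x_k^2$.

On every unstable mode, both the sine and the position component of the unstable vector are nonzero. The form (9) is thus diagonal and negative definite, and

$$
\mathcal C_2=\Big[\sum_{\Omega_k^2<0}(2|\Omega_k|t-L)_+^2\Big]^{1/2}+o(L).
$$

The onset measures the largest $|\Omega_k|$. The final slope is $2\big(\sum_{\Omega_k^2<0}|\Omega_k|^2\big)^{1/2}$, and so involves every unstable mode.

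## 7 Discussion

We have shown that the delayed ramp observed in [1] is a general property of smooth Hamiltonian chaos in the semiclassical regime. Its onset and leading slope are fixed by the Lyapunov exponent of a typical orbit, including in a mixed phase space. It persists when non-Gaussian pulses are allowed, and its average distinguishes chaos from isolated instability.

The result has several limits:

- For nonlinear systems it covers $t<\log(1/\hbar)/12a$, a fixed fraction of the Ehrenfest time. With $\hbar=\epsilon^b$, the ramp begins inside this window when $b>6a/\lambda_1$. We have not optimized the constant, and we make no claim about saturation.
- The errors are $o(L)$ at fixed $d$, with no explicit rate.
- Displacements are free. Charging for them would define a different quantity.
- After the trajectories separate, we have only the upper bound (6) for modes with $0<\lambda_k\le\lambda_1/2$.

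It would be interesting to obtain a lower bound with the same slope for those modes, since this would identify the late slope of $\langle\mathcal C_1\rangle$ with $2h_{\rm KS}$ in every dimension. Systems without a classical limit of this kind, such as the SYK model, need different methods.

## References

[1] T. Ali, A. Bhattacharyya, S. S. Haque, E. H. Kim, N. Moynihan and J. Murugan, *Chaos and complexity in quantum mechanics*, arXiv:1905.13534.

[2] L.-C. Qu, J. Chen and Y.-X. Liu, *Chaos and complexity for inverted harmonic oscillators*, arXiv:2111.07351.

[3] L.-C. Qu, H.-Y. Jiang and Y.-X. Liu, *Chaos and multifold complexity for an inverted harmonic oscillator*, arXiv:2211.04317.

[4] A. Bhattacharyya, W. Chemissany, S. S. Haque and B. Yan, arXiv:1909.01894; A. Bhattacharyya, W. Chemissany, S. S. Haque, J. Murugan and B. Yan, arXiv:2007.01232.

[5] A. Bhattacharyya, S. Brahma, S. Chowdhury and X. Luo, *Benchmarking quantum chaos from geometric complexity*, arXiv:2410.18754.

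[6] J. M. Magán, arXiv:1805.05839; P. Bueno, J. M. Magán and C. S. Shahbazi, arXiv:1908.03577; B. Yan and W. Chemissany, *Quantum chaos on complexity geometry*, arXiv:2004.03501.

[7] R.-Q. Yang, Y.-S. An, C. Niu, C.-Y. Zhang and K.-Y. Kim, arXiv:1906.02063.

[8] E. Bianchi, L. Hackl and N. Yokomizo, arXiv:1709.00427; A. Lerose and S. Pappalardi, arXiv:2005.03670.

[9] B. Eckhardt, *Echoes in classical dynamical systems*, arXiv:nlin/0210061; G. Veble and T. Prosen, *Faster than Lyapunov decays of classical Loschmidt echo*, arXiv:nlin/0309053.

[10] M. A. Nielsen, arXiv:quant-ph/0502070; R. Jefferson and R. C. Myers, arXiv:1707.08570; S. Chapman et al., arXiv:1810.05151.

[11] G. A. Hagedorn, Commun. Math. Phys. 71 (1980) 77; M. Combescure and D. Robert, Asymptotic Anal. 14 (1997) 377, and *A phase-space study of the quantum Loschmidt echo in the semiclassical limit*, arXiv:quant-ph/0510151.

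[12] V. I. Oseledets, Trans. Moscow Math. Soc. 19 (1968) 197; Ya. B. Pesin, Russian Math. Surveys 32 (1977) 55.

[13] M. Goldstein and W. Schlag, Ann. of Math. 154 (2001) 155.

[14] E. B. Rozenbaum, S. Ganeshan and V. Galitski, Phys. Rev. Lett. 118 (2017) 086801; T. Xu, T. Scaffidi and X. Cao, Phys. Rev. Lett. 124 (2020) 140602.

[15] D. A. Trunin, *Quantum chaos without false positives*, Phys. Rev. D 108 (2023).
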